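# Superhedging and optional decomposition for arbitrary analytic sets of martingale measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-sure optional decomposition theorem and superhedging duality are known in continuous time when the jumps of the price are dominated by a nondegenerate diffusion, or when the claim is regular. Assuming that medial limits exist, we prove both for an arbitrary analytic set of σ-martingale measures of a càdlàg price process. No diffusion, stability under pasting or regularity of the payoff is needed, and an optimal strategy exists. Two examples, proved in ZFC, show that the dual set must be enlarged by mixing and that a non-constructive axiom cannot be avoided.

## 1. The problem and the results

Let $\mathcal P$ be a set of possibly mutually singular martingale measures for a price process $S$. Classical theory provides a superhedge under each $P\in\mathcal P$. The problem is to find one strategy that works under all of them, and to identify its cost.

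### Previous results

- Bouchard and Nutz [BN] solve the problem in discrete time for families with a product structure.
- Nutz [N14], assuming medial limits, obtains optimal strategies for arbitrary families in discrete time with one asset. His dual objects are abstract linear functionals. He leaves open duality with probability measures and the extension to continuous time with jumps.
- Nutz [N15] proves the optional decomposition in continuous time under two assumptions. The set $\mathcal P$ is *saturated*, meaning that it contains all martingale measures equivalent to its members. The price has *dominating diffusion*, so that the hedge can be read off the continuous quadratic covariation. His duality theorem also assumes stability under conditioning and pasting. He regards dominating diffusion as a technical assumption, while noting that other assumptions may be needed without it. It excludes pure-jump models.
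- Rodrigues [Ro] corrects the multidimensional form of that condition and treats càdlàg American payoffs under it. He asks about payoffs that are not càdlàg.
- Bouchard and Tan [BT] avoid dominating diffusion, but need a value function that is continuous, concave in space and monotone in time.
- Cheridito, Kiiski, Prömel and Soner [CKPS] obtain a duality for Borel claims on Skorokhod space under a moment condition. Their hedges lie in a Fatou closure of gains and are not given by integrands.

### Setting

Let $\Omega$ be Polish. Let $(\mathcal F_t)_{t\in[0,1]}$ be a filtration of countably generated σ-fields, with $\mathcal F_1$ the Borel σ-field. Let $S$ be adapted, càdlàg and $\mathbb R^d$-valued, with $S_0=0$. Under any law we use the usual augmentation. A *martingale measure* is a law under which $S$ is a σ-martingale.

"Predictable" refers to the raw predictable σ-field on $(0,1]\times\Omega$. A *strategy* is an $\mathbb R^d$-valued process measurable for its universal completion.

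Fix a Borel version of $[S]$ valid under every semimartingale law [Ka], and put
$$A=\operatorname{tr}[S],\qquad \mu_P(D)=E_P\Big[\frac{\int1_D\,dA}{1+A_1}\Big],\qquad \|K\|_P=E_P\Big[\Big(\int K^\top d[S]\,K\Big)^{1/2}\Big].$$
Under a martingale measure $P$, a strategy $H$ agrees $\mu_P$-a.e. with a predictable process. This defines its integrability and its integral $H\bullet S$. If $\|K\|_P<\infty$, then $K\bullet S$ is an $\mathcal H^1$ martingale. By Davis' inequality, $\|K\|_P$ is then comparable to $E_P(K\bullet S)^*$, where $Z^*=\sup_t|Z_t|$.

Throughout, $\mathcal P$ is a nonempty analytic set of martingale measures. A *mixture* is a law $\int P\,\rho(dP)$, where $\rho$ is a Borel probability on $\mathcal P$. Define
$$\mathcal Q=\{Q\text{ a martingale measure}:\ Q\ll\bar P\text{ for some mixture }\bar P\}.$$
By [Pr, Corollary 13], these are exactly the martingale measures that vanish on all $\mathcal P$-polar Borel sets. We do not use this description.

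A *medial mean* is a finitely additive probability $m$ on $\mathbb N$ whose integral $y\mapsto m(y_i)$ is universally measurable on $[0,1]^{\mathbb N}$ and satisfies
$$\int m(y_i)\,\rho(dy)=m\Big(\int y_i\,\rho(dy)\Big)$$
for every Borel probability $\rho$. A *medial limit* is a medial mean vanishing on finite sets. As in [N14], our positive results assume:

**(ML)** A medial limit exists.

This follows from the continuum hypothesis (Mokobodzki; see [Me]) or from Martin's axiom. It is not provable in ZFC [La].

### Results

**Theorem 1 (superhedging).** Assume (ML). Let $\xi:[0,1]\times\Omega\to[0,\infty)$ be upper semianalytic, and optional under each $Q\in\mathcal Q$. Then
$$\inf\{x:\ \exists H,\ x+H\bullet S\ge\xi\ \ P\text{-a.s. for all }P\in\mathcal P\}=\sup_{Q\in\mathcal Q}\sup_\tau E_Q[\xi_\tau].$$
Here $H$ ranges over strategies integrable under every $P\in\mathcal P$, and $\tau$ over $[0,1]$-valued stopping times. The infimum is attained when finite.

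A European claim $f\ge0$ is the case $\xi_t=f1_{\{t=1\}}$.

Call an optional process $Y$ a *local strong supermartingale* if $Y-Y_0$ is locally a strong supermartingale of class (D). This includes all càdlàg local supermartingales.

**Theorem 2 (optional decomposition).** Assume (ML). Let $Y$ be a Borel process whose paths have left and right limits, and which is a local strong supermartingale under every $Q\in\mathcal Q$. Then there is a strategy $H$ such that, under every $P\in\mathcal P$, $H$ is integrable and $Y-H\bullet S$ is nonincreasing.

**Corollary 3.** If $\mathcal P$ is saturated and every mixture is absolutely continuous with respect to some member of $\mathcal P$, then $\mathcal Q$ can be replaced by $\mathcal P$ in both theorems.

The theorems cover nonlinear Lévy models with any Borel set of martingale triplets, including pure-jump ones. They also cover discrete time, and the set of all martingale laws carried by a given Borel set of paths.

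**Theorem 4 (sharpness, in ZFC).**

(a) Theorems 2.4 and 3.2 of [N15] become false if dominating diffusion is simply deleted, already for a nonlinear Lévy model with $d=1$.

(b) There are a market with $d=1$, a Borel set $\mathcal P=\mathcal Q$ stable under conditioning and pasting, and a bounded Borel claim $f\ge0$ with the following properties. One has $E_Pf=1$ for all $P\in\mathcal P$. The superhedging price over predictable strategies is $5/3$. Any strategy that superhedges from less than $5/3$ yields a universally measurable subset of Cantor space without the Baire property.

By (b) and [Sh], the conclusion of Theorem 1 cannot be proved from ZF and dependent choice. A proof in ZFC would give a universally measurable set without the Baire property in ZFC. To my knowledge, whether ZFC provides such a set is open [LNS, Question 4.1]. I do not claim that (ML) itself is necessary. Under dominating diffusion, [N15] and [Ro] need no extra axiom and also allow payoffs unbounded below.

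### Method

Bouhadou, Fakhouri and Ouknine [BFO] work with equivalent measures and use two devices to make single-measure statements uniform.

1. The right-jump part of the Mertens decomposition is a path functional. It can be removed once for all measures before applying an optional decomposition theorem (their Lemma 3.1).
2. A failure of uniformity over the measures is already visible under one mixture of them (their Lemma 3.2).

The first device works equally well for singular measures. The second, for countable mixtures and moment bounds, resembles our principle for continuous mixtures and strategies: *if every mixture has its own hedge, there is a common hedge.* Our proof uses a capacity argument in the style of Mokobodzki (see [Ta], [Pr]). The use of medial limits for stochastic integrals comes from [N12], [N14].

We use standard stochastic calculus [DM] and standard facts on analytic sets and upper semianalytic functions [BS, Ch. 7], [Ke]. We often use the Ansel–Stricker theorem [AS]: a σ-martingale starting at 0 and bounded below by an integrable variable is a local martingale and a supermartingale.

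## 2. Medial means

In Sections 2–6, fix a medial limit $\lambda$. Finitely supported probabilities are medial means. If $m_1,m_2,\dots$ are medial means, so is $y\mapsto\lambda(m_k(y))$.

Let $m$ be a medial mean. For $a_i\in[0,\infty]$ put $m(a_i)=\sup_k m(a_i\wedge k)$, and extend by linearity to sequences with $m(|a_i|)<\infty$. These are ordinary integrals for the Radon probability induced by $m$ on $\beta\mathbb N$. In particular Jensen's inequality holds, and $m(|a_i|1_{\{|a_i|>k\}})\to0$ whenever $m(|a_i|)<\infty$.

By taking image measures, $m$ preserves universal measurability and commutes with integration of uniformly bounded sequences against finite measures. Truncation extends this to uniformly integrable sequences and gives
$$\int m(f_i)\,d\nu\le m\Big(\int f_i\,d\nu\Big)\qquad(f_i\ge0).\tag{1}$$

**Lemma 5 (minimax).** Let $E$ be analytic and $L_i:E\to[0,1]$ upper semianalytic. Suppose $\inf_i\int L_i\,d\rho=0$ for every Borel probability $\rho$ on $E$. Then some medial mean $m$ satisfies $m(L_i(e))=0$ for all $e\in E$.

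*Proof.* For $B\subset[0,1]^{\mathbb N}$ put $I(B)=\inf_m\sup_{y\in B}m(y)$, with $I(\emptyset)=0$. This set function is increasing.

Let $B_k\uparrow B$, and choose $m_k$ with $\sup_{B_k}m_k\le I(B_k)+1/k$. The mean $\lambda(m_k(\cdot))$ is at most $\lim I(B_k)$ on $B$. Hence $I(B_k)\uparrow I(B)$. Taking $B_k=B$ shows that the infimum defining $I(B)$ is attained.

For compact $K$, let $v(K)=\sup_\rho\inf_i\int y_i\,d\rho$, where $\rho$ ranges over probabilities on $K$. Every medial mean satisfies
$$\sup_Km\ge\int m\,d\rho\ge\inf_i\int y_i\,d\rho,$$
so $I(K)\ge v(K)$. If $r>v(K)$, the minimax theorem gives a finitely supported $m$ with $m<r$ on $K$. By continuity, this holds on a neighbourhood of $K$. Thus $I(K)=v(K)$, and $I$ is a Choquet capacity.

The set $B=\{y:\exists e\in E\ \forall i,\ y_i\le L_i(e)\}$ is analytic. A Jankov–von Neumann selection $y\mapsto e(y)$ and the hypothesis give $v(K)=0$ for every compact $K\subset B$. Choquet's theorem gives $I(B)=0$. ∎

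Fix a countable algebra $\mathfrak A$ generating the predictable σ-field and consisting of finite unions of sets $(q,r]\times B$, with $q<r$ dyadic and $B\in\mathcal F_q$. An *elementary* process is an $\mathfrak A$-simple process with rational values.

Consider the smallest class of bounded scalar processes that contains the elementary ones and is closed under medial means of uniformly bounded sequences. It is closed under bounded pointwise limits, by using $\lambda$. It is also closed under sums and products: apply minimality first with one term elementary, and then with that term arbitrary in the class. It is therefore the class of bounded measurable functions for a σ-field $\mathcal G$. This σ-field lies between the predictable σ-field and its universal completion.

Integrands can be large in directions in which $S$ does not move, and those directions depend on the measure. The next lemma averages integrands without knowing these directions.

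**Lemma 6.** Let $m$ be a medial mean and let $K^i$ be predictable and $\mathbb R^d$-valued. There is a $\mathcal G$-measurable $K$ such that, at every $(t,\omega)$,
$$\langle K,z\rangle=m(\langle K^i,z\rangle)\quad\text{for every }z\in\mathbb R^d\text{ with }m(|\langle K^i,z\rangle|)<\infty.\tag{2}$$

*Proof.* For a sequence $h=(h_i)$ in $\mathbb R^d$, define $Th=h$ if $m(|h_i|)<\infty$. Otherwise put $u_i=h_i/|h_i|$, with $u_i=0$ if $h_i=0$, and
$$\Gamma_k=\frac{m((|h_i|\wedge k)\,u_iu_i^\top)}{m(|h_i|\wedge k)},\qquad\Gamma=\lambda(\Gamma_k).$$
Let $(Th)_i$ be the orthogonal projection of $h_i$ onto $\ker\Gamma$.

The matrix $\Gamma$ is positive semidefinite, has trace one, and has range in the span of the $h_i$. So in this case $T$ lowers the dimension of the span. If $m(|\langle h_i,z\rangle|)<\infty$, then
$$z^\top\Gamma_kz\le\frac{|z|\,m(|\langle h_i,z\rangle|)}{m(|h_i|\wedge k)}\to0.$$
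Hence $z\in\ker\Gamma$, and $\langle(Th)_i,z\rangle=\langle h_i,z\rangle$.

It follows that $T^dh$ is $m$-integrable and has the same scalar products with such $z$. Put $K=m(T^dh)$ with $h_i=K^i_t(\omega)$. Only Borel operations and medial means were used, so $K$ is $\mathcal G$-measurable. ∎

**Lemma 7.** For every $\mathcal G$-measurable strategy $\pi$ there is a universally predictable scalar process $\widehat X$ with the following property. Under every martingale measure $P$ for which $\pi$ is integrable, $\widehat X=\mathcal E(\pi\bullet S)_-$ holds $\mu_P$-a.e.

*Proof.* Fix a dyadic $q$ and a coordinate $j$. Let $\mathcal F_q^u$ be the universal completion of $\mathcal F_q$. We first show that, for bounded $\mathcal G$-measurable $f$, the variable $(f\bullet S^j)_q$ has one $\mathcal F_q^u$-measurable version valid under all martingale measures.

This is clear for elementary $f$. Suppose $f=m(f_i)$, where the $f_i$ are uniformly bounded and have such versions $I_i$. Given $P$, pass to an equivalent law $P'$ under which $S$ is an $\mathcal H^2$ semimartingale [DM, Ch. VII]. The $I_i$ are bounded in $L^2(P')$. For each event $B$, the map $g\mapsto E_{P'}[1_B(g\bullet S^j)_q]$ is integration against a finite signed measure. Therefore
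$$E_{P'}[1_B(f\bullet S^j)_q]=m(E_{P'}[1_BI_i])=E_{P'}[1_B\,m(I_i)].$$
So $m(I_i)$, set to 0 where undefined, is a common version. The claim follows by minimality.

Common versions also pass to limits in probability. Indeed, if $Z_n\to Z$ in probability, then (1) gives $\lambda(\arctan Z_n)=\arctan Z$ a.s. Truncating $\pi$ gives common versions of $(\pi\bullet S)_q$. For a semimartingale $N$, the products $\prod(1+N_{t_{k+1}}-N_{t_k})$ over dyadic partitions of $[0,q]$ converge in probability to $\mathcal E(N)_q$. We thus obtain common $\mathcal F_q^u$-measurable versions $Z_q$ of $\mathcal E(\pi\bullet S)_q$.

Let $q_n(t)$ be the largest multiple of $2^{-n}$ strictly below $t$. Take $\widehat X_t=\limsup_nZ_{q_n(t)}$, replaced by 0 where infinite. ∎

## 3. Averaging stochastic integrals

Let $\psi(y)=y-\log(1+y)$ for $y>-1$, and $\psi(y)=\infty$ otherwise. Define the path functional
$$\Psi_t(K)=\tfrac12\int_0^tK^\top d[S]^cK+\sum_{s\le t}\psi(\langle K_s,\Delta S_s\rangle).$$
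If $N=K\bullet S$ has jumps greater than $-1$, then $\log\mathcal E(N)=N-\Psi(K)$.

The following lemma is a medial counterpart of the compactness principle of [DS99].

**Lemma 8.** Let $P$ be a martingale measure and $m$ a medial mean. Let $K^i$ be predictable with $\sup_i\|K^i\|_P<\infty$, and put $N^i=K^i\bullet S$. Suppose
$$\Delta N^i\ge-W-\varepsilon_i,$$
where $W,\varepsilon_i\ge0$ are random variables with $EW<\infty$ and $m(E\varepsilon_i)=0$. Let $K$ be a strategy satisfying (2) $\mu_P$-a.e.

Then $\|K\|_P<\infty$. With $N=K\bullet S$, for all stopping times $\sigma\le\tau$, almost surely
$$m(N^i_\tau-N^i_\sigma)\le N_\tau-N_\sigma,\qquad\Psi_\tau(K)\le m(\Psi_\tau(K^i)).$$

*Proof.* *Step 1: a pathwise identity.* By (1), $m([N^i]_1^{1/2})$ is integrable. Fix a path on which it is finite. Write $d[S]=\gamma^2dA$ with $\gamma$ symmetric and positive semidefinite. Put $f_i=\gamma K^i$, so that $\|f_i\|_2=[N^i]_1^{1/2}$ in $L^2(dA)$.

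For $J\subset\mathbb N$ and $g\in L^2(dA)$, (1) gives
$$\int m(|f_i|1_J(i))\,|g|\,dA\le m(\|f_i\|_21_J(i))\,\|g\|_2.\tag{3}$$
Taking $J=\mathbb N$ shows that $\|m(|f_i|)\|_2\le m(\|f_i\|_2)$. Applying (2) to the rows of $\gamma$ gives $\gamma K=m(f_i)$, $dA$-a.e. Hence $\|\gamma K\|_2\le m(\|f_i\|_2)$, and $\|K\|_P<\infty$.

For vector-valued $g\in L^2(dA)$, the functions $\langle f_i,g\rangle$ with $\|f_i\|_2\le k$ are uniformly integrable. By (3), the contribution of the other indices vanishes as $k\to\infty$. Thus
$$\int\langle\gamma K,g\rangle\,dA=m\Big(\int\langle f_i,g\rangle\,dA\Big).$$
For a bounded martingale $Z$, the Kunita–Watanabe inequality gives $d[S,Z]=\gamma g\,dA$ for some $g\in L^2(dA)$. Consequently
$$[N,Z]_1=m([N^i,Z]_1)\quad\text{a.s.}\tag{4}$$

Also $\Psi_t(K)=\int_0^t\phi_s(\gamma_sK_s)\,dA_s$, where $\phi_s(y)=|y|^2/2$ if $\Delta S_s=0$, and $\phi_s(y)=\psi(\langle y,\Delta S_s\rangle)/|\Delta S_s|^2$ otherwise. Each $\phi_s$ is convex and continuous into $[0,\infty]$. Jensen's inequality and (1) give the assertion about $\Psi$.

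*Step 2: the gains.* Multiplying all integrands by $1_{(\sigma,\tau]}$, we may assume $\sigma=0$ and $\tau=1$. For an event $B$, let $Z_t=P(B\mid\mathcal F_t)$ and
$$U^i=N^iZ-[N^i,Z]=N^i_-\bullet Z+Z_-\bullet N^i,\qquad r_i=(N^i)^*+(U^i)^*.$$
Fefferman's inequality gives $\sup_iEr_i<\infty$. In particular each $U^i$ is a martingale.

Let $\kappa$ be the first time that the sum of the running maxima of $|N^i|$ and $|U^i|$ exceeds $k$. Since $0\le Z\le1$, on $\{r_i>k\}$ we have
$$U^i_\kappa=U^i_{\kappa-}+N^i_{\kappa-}\Delta Z_\kappa+Z_{\kappa-}\Delta N^i_\kappa\ge-k-W-\varepsilon_i.$$
From $EU^i_{\kappa\wedge1}=0$ we obtain
$$E[U^i_11_{\{r_i\le k\}}]\le E[(k+W)1_{\{r_i>k\}}]+E\varepsilon_i.$$
Applying $m$ gives
$$E\,m(U^i_11_{\{r_i\le k\}})\le E\big[m(r_i1_{\{r_i>k\}})+W\,m(1_{\{r_i>k\}})\big].$$
By (1), $m(r_i)$ is integrable. Dominated convergence as $k\to\infty$ therefore yields $E\,m(U^i_1)\le0$. By (4),
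$$E[1_B\,m(N^i_1)]\le E[N,Z]_1=E[1_BN_1].$$
As $B$ is arbitrary, $m(N^i_1)\le N_1$. ∎

## 4. Mixtures

Write $H^{(k)}=H1_{\{|H|\le k\}}$.

**Lemma 9.** Let $P$ be a martingale measure and $H$ predictable. Suppose that $H^{(k)}\bullet S$ converges uniformly a.s. along a subsequence, and that $\sup_{s\le\cdot}\langle H_s,\Delta S_s\rangle^-$ is locally integrable. Then $H$ is integrable, and the limit is $H\bullet S$.

*Proof.* By stopping, assume $\langle H,\Delta S\rangle\ge-W$ with $W\ge0$ integrable. Let $N^k=H^{(k)}\bullet S$ along the subsequence, and put $\sigma_r=\inf\{t:\sup_k|N^k_t|>r\}\wedge1$. Almost surely $\sigma_r=1$ for large $r$.

The stopped processes $N^k_{\cdot\wedge\sigma_r}$ are bounded below by $-r-W$, so they are supermartingales. Hence $E|N^k_{\sigma_r}|\le2(r+EW)$, and their maxima are bounded in $L^1$. Davis' inequality and monotone convergence give $\|H1_{(0,\sigma_r]}\|_P<\infty$. So $H$ is integrable, and dominated convergence identifies the limit. ∎

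**Lemma 10.** Let $e\mapsto P_e$ be a kernel of martingale measures, and let $\bar P=\int P_e\,\rho(de)$.

(a) Let $R$ be a Borel process that is a semimartingale under each $P_e$. Let $K^e$ be bounded, and jointly measurable for $e$ and the predictable σ-field. Then the $P_e$-integrals $K^e\bullet R$ have versions jointly measurable in $(e,t,\omega)$.

(b) $S$ is a $\bar P$-semimartingale. For bounded predictable $K$, a Borel càdlàg version of $K\bullet S$ under $\bar P$ is a version under $\rho$-almost every $P_e$.

(c) Let $H$ be predictable and integrable under $\bar P$. For almost every $e$ such that the jump condition of Lemma 9 holds under $P_e$, $H$ is integrable under $P_e$ with the same integral.

(d) $\bar P$ has an equivalent martingale measure.

*Proof.* (a) This is the argument of [SY]. The claim holds for simple integrands. Under bounded pointwise convergence of integrands, the integrals at a fixed time are Cauchy in $P_e$-probability. Choose a rapidly Cauchy subsequence measurably in $e$ and take its limit. The monotone class theorem gives the claim at dyadic times. Then take right limits.

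(b) If simple predictable integrands tend to zero uniformly, their integrals tend to zero in probability under each $P_e$, and hence under $\bar P$. The Bichteler–Dellacherie theorem gives the first assertion. The second is clear for elementary $K$. It passes to bounded pointwise limits, by taking a subsequence along which the $\bar P$-integrals converge uniformly a.s. The monotone class theorem applies.

(c) A subsequence of $H^{(k)}\bullet S$ converges uniformly $\bar P$-a.s. Apply (b) and Lemma 9.

(d) Let $f\ge0$ be bounded. Suppose that, under $\bar P$, each $H^n\bullet S$ is bounded below by a constant and $(H^n\bullet S)_1\ge f-1/n$. The negative jumps of these integrals are locally bounded, so (c) applies. They are therefore supermartingales under almost every $P_e$, and $E_{P_e}f=0$. Thus $f=0$ $\bar P$-a.s. This is the condition of no free lunch with vanishing risk, which by [DS98] is equivalent to the existence of an equivalent σ-martingale measure. ∎

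We use the classical optional decomposition theorem in the following form [DS99, Theorem 5.1]. Suppose the set $\mathcal M$ of martingale measures equivalent to a given law is nonempty. If a càdlàg $Y$ is a local supermartingale under every $Q\in\mathcal M$, then $Y-H\bullet S$ is nonincreasing for some integrable predictable $H$.

The next lemma adapts the argument of [BFO].

**Lemma 11.** Let $\mathcal M\ne\emptyset$ be as above.

(a) If $Y$ is a local strong supermartingale under every $Q\in\mathcal M$, then
$$\widetilde Y_t=Y_t+\sum_{s<t}(Y_s-Y_{s+})^+\tag{5}$$
is a càdlàg local supermartingale under every $Q\in\mathcal M$. Hence $\widetilde Y-H\bullet S$ is nonincreasing for some $H$.

(b) If $\xi\ge0$ is optional and $E_Q\xi_\tau\le x<\infty$ for all $Q\in\mathcal M$ and all $\tau$, then $x+H\bullet S\ge\xi$ for some $H$.

*Proof.* (a) After stopping, Mertens' theorem [DM, Appendix I] writes $Y-Y_0$ as a càdlàg supermartingale minus a left-continuous increasing pure-jump process. The latter is determined by the right jumps of $Y$. So it is the sum in (5), whatever $Q$ is.

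(b) For stopping times $\sigma$, put
$$V(\sigma)=\operatorname*{ess\,sup}_{Q\in\mathcal M,\ \tau\ge\sigma}E_Q[\xi_\tau\mid\mathcal F_\sigma].$$
The set $\mathcal M$ is stable under pasting at $\sigma$ on events of $\mathcal F_\sigma$. The family in this supremum is therefore directed upward. Monotone convergence and pasting show that $V$ is a supermartingale system under each $Q\in\mathcal M$, with $E_QV(0)\le x$. Since $\mathcal M$ is also stable under bounded, strictly positive changes of density at time 0, we have $V(0)\le x$ a.s.

By [DL], the system is aggregated by an optional strong supermartingale $V$. The section theorem gives $V\ge\xi$. Stopped when it first exceeds $n$, $V$ is dominated by an integrable variable. Part (a) now gives $x+H\bullet S\ge\widetilde V\ge\xi$. ∎

### A parameter space

The sets that localise a σ-martingale depend on the measure, so we include them in the parameter.

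In Section 5 let $R=S$. In Section 6 let $R=(S,Y)$, where $Y$ is Borel and is a càdlàg local supermartingale under each $P\in\mathcal P$. For $c=(D_{r,j})$ in the Polish space $\mathfrak A^{\mathbb N\times\mathbb N}$, put
$$\Sigma_n=\bigcup_{r\le n}\limsup_jD_{r,j},\qquad\Sigma=\bigcup_n\Sigma_n.$$
Let $E$ consist of the pairs $e=(P_e,c)$ with $P_e\in\mathcal P$ such that, under $P_e$,
$$E_{P_e}(1_{\Sigma_n}\bullet R)^*<\infty\ \text{ for all }n,\qquad1_{\Sigma^c}\bullet R=0.$$
By Lemma 10(a), $E$ is analytic.

Every $P\in\mathcal P$ occurs in $E$. Indeed, $S$ is a σ-martingale and $Y$ is a special semimartingale, so increasing predictable sets with these properties exist. There is a finite measure $\nu$ on the predictable σ-field such that $\nu(D)=0$ implies $1_D\bullet R=0$. Choose $D_{r,j}$ within $\nu$-distance $2^{-j}$ of the $r$-th set.

Let $G^1,G^2,\dots$ list the $\mathbb R^d$-valued elementary processes, each infinitely often.

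**Lemma 12.** Let $\rho$ be a probability on $E$ and let $H$ be predictable. There are elementary $G^{k,j}$ such that, for $\rho$-a.e. $e$ and all $k,n$,
$$\|(G^{k,j}-H^{(k)})1_{\Sigma_n}\|_{P_e}\to0\qquad(j\to\infty).$$

*Proof.* For each $k$, choose a uniformly bounded elementary sequence converging to $H^{(k)}$ almost everywhere for $\int\mu_{P_e}\,\rho(de)$. Since $E_{P_e}(\int1_{\Sigma_n}dA)^{1/2}<\infty$, dominated convergence applies. ∎

## 5. Proof of Theorem 1

**Step 1: weak duality.** Suppose $y+H\bullet S\ge\xi$ under every $P\in\mathcal P$. Let $Q\in\mathcal Q$, with $Q\ll\bar P=\int P\,\rho(dP)$. Replace $H$ by a predictable $\mu_{\bar P}$-version. This is also a version under $\rho$-a.e. $P$.

By Lemma 10(b), the $\bar P$-integrals $H^{(k)}\bullet S$ are uniformly Cauchy in probability under almost every $P$, and hence under $\bar P$. A subsequence converges uniformly $\bar P$-a.s. to a Borel process $N$. The analytic event $\{\exists t:y+N_t<\xi_t\}$ is null under almost every $P$. So it is null under $\bar P$ and under $Q$.

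In particular $\langle H,\Delta S\rangle=\Delta N\ge-y-N_-$. Lemma 9 gives $N=H\bullet S$ under $Q$. Thus $y+N$ is a nonnegative $Q$-supermartingale, and $E_Q\xi_\tau\le y$.

For the converse, let $x<\infty$ be the right-hand side in the theorem. By Lemmas 10(d) and 11(b),
$$\text{under every mixture, }\xi\text{ can be superhedged from }x.\tag{6}$$
We construct a common hedge from (6). We average holdings per unit of wealth, because their gains satisfy a uniform $\mathcal H^1$ bound.

**Step 2: a loss function.** Put
$$a=1+x,\qquad\zeta=\log\frac{1+\xi}{a},\qquad C=1+2\log a.$$
For $e\in E$ and $K$ with $\|K\|_{P_e}<\infty$, write $N=K\bullet S$ and define
$$\varepsilon(K)=\sup_t(-1-\Delta N_t)^+,\qquad\eta(K)=1\wedge\sup_t\big(\zeta_t+\Psi_t(K)-N_t\big)^+,$$
$$\ell(e,K)=(E_{P_e}N^*-C)^++E_{P_e}\varepsilon(K)+E_{P_e}\eta(K).$$
Let
$$L_i(e)=1\wedge\min_{n\le i}\Big(\frac1n+\ell(e,G^i1_{\Sigma_n})\Big).$$
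Suprema over $t$ and integration against Borel kernels preserve upper semianalyticity. By Lemma 10(a), each $L_i$ is therefore upper semianalytic.

**Step 3: the hypothesis of Lemma 5.** Let $\rho$ be a probability on $E$. By (6), under $\int P_e\,\rho(de)$ there is a process $X=a+H\bullet S\ge1+\xi$. Put $\pi=H/X_-$. Since $\Delta X\ge-X_-$, Lemma 10(c) shows that the same relations hold under almost every $P_e$.

Fix such an $e$, and put $N=\pi\bullet S$. Then $\Delta N>-1$ and
$$N=\log(X/a)+\Psi(\pi)\ge-\log a.$$
Both $N$ and $X$ are supermartingales. Hence $E_{P_e}\Psi_1(\pi)\le\log a$. The maximal inequality $P_e(X^*>ae^u)\le e^{-u}$ gives $E_{P_e}\log(X^*/a)\le1$. Thus $E_{P_e}N^*\le C$, and $\ell(e,\pi)=0$.

We claim that $\ell(e,K)\to0$ as $\|K-\pi\|_{P_e}\to0$. For the first two terms this follows from Davis' inequality. For the third, put $N'=K\bullet S$. On almost every path $\inf_t\Delta N_t>-1$, and $\psi'(y)=y/(1+y)$. So, when $[N'-N]_1$ is small enough, Cauchy–Schwarz gives
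$$\sup_t|\Psi_t(K)-\Psi_t(\pi)|\le c(\omega)\,[N'-N]_1^{1/2}\big([N]_1^{1/2}+[N']_1^{1/2}\big).$$
Hence $\eta(K)\to0$ in probability, which proves the claim.

Now $\|\pi-\pi^{(k)}1_{\Sigma_n}\|_{P_e}\to0$ as $k,n\to\infty$. For elementary $G$, write
$$\Lambda(e,G)=1\wedge\inf_n\big(1/n+\ell(e,G1_{\Sigma_n})\big).$$
Lemma 12 applied to $\pi$ gives
$$\lim_k\limsup_j\Lambda(e,G^{k,j})=0\quad\text{for }\rho\text{-a.e. }e.$$
By the reverse Fatou lemma, $\inf_G\int\Lambda(e,G)\,d\rho=0$. Along the indices $i$ with $G^i=G$, we have $L_i\downarrow\Lambda(\cdot,G)$. Therefore $\inf_i\int L_i\,d\rho=0$.

**Step 4: the common hedge.** Lemma 5 gives a medial mean $m$ with $m(L_i(e))=0$ for every $e$. From now on, let $\pi$ be the average of $(G^i)$ given by Lemma 6. It does not depend on $e$.

Fix $e$ and work under $P_e$. If $L_i(e)<1$, let $n(i)$ attain the minimum in $L_i(e)$ and put $K^i=G^i1_{\Sigma_{n(i)}}$. For the remaining indices, which form an $m$-null set, put $K^i=0$. With $N^i=K^i\bullet S$, we have
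$$E_{P_e}(N^i)^*\le C+1,\qquad m(E_{P_e}\varepsilon(K^i))=m(E_{P_e}\eta(K^i))=0.$$

For every $n$, the set $\{i:L_i(e)<1/n\}$ has $m$-measure one, and $n(i)>n$ on it. Thus $\pi$ satisfies (2) for $(K^i)$ on $\Sigma$, which has full $\mu_{P_e}$-measure. Lemma 8 applies with $W=1$.

By (1), $m(\eta(K^i))=0$ a.s. Whenever $\eta(K^i)<1$, we have $\zeta+\Psi(K^i)\le N^i+\eta(K^i)$. For every stopping time $\tau$ it follows that
$$\zeta_\tau+\Psi_\tau(\pi)\le\zeta_\tau+m(\Psi_\tau(K^i))\le m(N^i_\tau)\le(\pi\bullet S)_\tau\quad\text{a.s.}$$
In particular $\Psi_1(\pi)<\infty$, so all jumps of $\pi\bullet S$ exceed $-1$. The section theorem gives $a\,\mathcal E(\pi\bullet S)\ge1+\xi$.

Let $H=a\widehat X\pi$, with $\widehat X$ from Lemma 7. Under every $P\in\mathcal P$,
$$x+H\bullet S=a\,\mathcal E(\pi\bullet S)-1\ge\xi.\qquad∎$$

## 6. Proofs of Theorem 2 and Corollary 3

Each path of $Y$ has countably many right jumps. By the Lusin–Novikov theorem, the sum in (5) is Borel. Set it to zero on the paths where it diverges. This increasing process is the same under all measures, so it suffices to decompose $\widetilde Y$, which we rename $Y$.

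By Lemmas 10(d) and 11(a), $Y$ is now a càdlàg local supermartingale under each $P\in\mathcal P$, and
$$\text{under every mixture, }Y-H\bullet S\text{ is nonincreasing for some }H.\tag{7}$$

We use one elementary estimate. Let $N$ be a σ-martingale and $Z$ a process with $EZ^*<\infty$, both starting at 0, such that $N-Z$ is nondecreasing. Then $N$ is a supermartingale, so $E(N-Z)_1\le EZ^*$. Hence
$$EN^*\le2EZ^*.\tag{8}$$

**The loss function.** Form $E$ with $R=(S,Y)$. Under $P_e$, put $Y^n=1_{\Sigma_n}\bullet Y$ and $W_n=(Y^n)^*$. For $K$ with $\|K1_{\Sigma_n}\|_{P_e}<\infty$, write $N=(K1_{\Sigma_n})\bullet S$ and define
$$\varepsilon_n(K)=\sup_{s\le t}\big((Y^n-N)_t-(Y^n-N)_s\big),$$
$$\ell_n(e,K)=(E_{P_e}N^*-2E_{P_e}W_n)^++E_{P_e}\varepsilon_n(K).$$
The functions $L_i(e)=\sum_{n\ge1}2^{-n}(1\wedge\ell_n(e,G^i))$ are Borel by Lemma 10(a).

Given a probability $\rho$ on $E$, take $H$ from (7) for the corresponding mixture. We have $\langle H,\Delta S\rangle\ge\Delta Y$, and $Y$ is special under each $P_e$. So Lemma 10(c) applies. By (8), $\ell_n(e,H)=0$ for all $n$ and almost every $e$. Each $\ell_n(e,\cdot)$ is Lipschitz for the seminorm $K\mapsto\|K1_{\Sigma_n}\|_{P_e}$. Lemma 12 and the reverse Fatou lemma give $\inf_i\int L_i\,d\rho=0$.

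**The common strategy.** Take $m$ from Lemma 5, and now let $H$ be the average of $(G^i)$ from Lemma 6. Fix $e$ and $n$. If $\ell_n(e,G^i)<1$, put $K^i=G^i1_{\Sigma_n}$ and $\varepsilon_i=\varepsilon_n(G^i)$. On the remaining $m$-null set of indices, set both to zero.

The martingales $K^i\bullet S$ are bounded in $\mathcal H^1$. Their jumps are at least $-2W_n-\varepsilon_i$, and $m(E_{P_e}\varepsilon_i)=0$. By Lemma 8, $N^n=(H1_{\Sigma_n})\bullet S$ is an $\mathcal H^1$ martingale. By the same lemma and (1), for dyadic $s\le t$,
$$N^n_t-N^n_s\ge Y^n_t-Y^n_s-m(\varepsilon_i)=Y^n_t-Y^n_s\quad\text{a.s.}$$
Thus $N^n-Y^n$ is nondecreasing.

Let $\tau$ be a stopping time such that $Y_{\cdot\wedge\tau}-Y_0$ is the sum of an $\mathcal H^1$ martingale and a process of integrable variation. There is a localising sequence of such times. We have $\sup_nE_{P_e}(Y^n_{\cdot\wedge\tau})^*<\infty$. Estimate (8), Davis' inequality and monotone convergence give $\|H1_{(0,\tau]}\|_{P_e}<\infty$. So $H$ is integrable. Letting $n\to\infty$ shows that $Y-H\bullet S$ is nonincreasing. ∎

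*Proof of Corollary 3.* Given a mixture $\bar P$, choose $P\in\mathcal P$ with $\bar P\ll P$. By saturation, Lemma 11 applies under $P$ using only measures in $\mathcal P$. Its conclusions pass to $\bar P$. Hence (6) holds with $x=\sup_{P\in\mathcal P}\sup_\tau E_P\xi_\tau$, and (7) holds if $Y$ is a local strong supermartingale under all $P\in\mathcal P$. The constructions above then apply unchanged. ∎

## 7. Proof of Theorem 4

### (a) The dual set must be enlarged

On Skorokhod space, let $\mathcal P$ consist of the laws whose differential characteristics, for a symmetric truncation function, take values in
$$\{(0,0,r(\delta_j+\delta_{-j})):\ r>0,\ j\in\{1,2\}\}.$$
This family satisfies the dynamic programming Condition (A) of [N15], by Lemma 4.1 there.

It is also saturated. An equivalent change of measure preserves the two possible jump sizes at each instant, and the fact that $S$ is the sum of its jumps. The σ-martingale property then forces the two intensities to be equal.

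Let $\theta$ be the first jump time and $J$ the size of that jump. Put
$$Y_t=J1_{\{|J|=1,\ \theta\le t\}},\qquad f=1+Y_1.$$
By symmetry of the compensator, $Y$ is a bounded martingale under every $P\in\mathcal P$. So $E_Pf=1$.

Suppose $H$ superhedges $f$ from $x$. Consider the two Lévy laws with $r=1$ and $j=1,2$, and take a predictable version of $H$ under their average. Let $h(t)$ be its value on the zero path. Paths with exactly one jump give
$$x+h(t)\ge2,\qquad x-2h(t)\ge1$$
for almost every $t$. Hence $x\ge5/3$. Both the duality and the decomposition of $Y$ fail.

### (b) Borel strategies do not suffice

We adapt Blackwell's argument that limits in probability cannot be identified by a Borel function [Bl].

**The market.** Let $\mathbb D$ be the dyadic rationals in $(0,1)$. A state is a triple $(u,\theta,J)$. Here $u\in\{0,1\}^{\mathbb D}$, and $(\theta,J)$ either lies in $(0,1]\times\{\pm1,\pm2\}$ or equals $(\infty,0)$. Put $S_t=J1_{\{\theta\le t\}}$. Let $\mathcal F_t$ be generated by $S$ up to time $t$ and by the $u_q$ with $q\le t$.

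Set $u_0=0$ and $\beta=1_{\{|J|=1\}}$. With $q_n(t)$ as in Lemma 7, let
$$B_n=\{\theta\le1,\ u_{q_n(\theta)}\ne\beta\}.$$
Let $\mathcal P$ be the set of martingale measures such that, for every $s\in[0,1)$,
$$P(B_n\cap\{\theta>s\}\mid\mathcal F_s)\to0\quad\text{a.s.}\tag{9}$$

It suffices to impose (9) for rational $s$. Indeed, for $s<s'$ its left side is at most
$$P(s<\theta\le s'\mid\mathcal F_s)+E_P\big[P(B_n\cap\{\theta>s'\}\mid\mathcal F_{s'})\mid\mathcal F_s\big],$$
and we can let $n\to\infty$ and then $s'\downarrow s$. Conditional probabilities given a countably generated σ-field have versions jointly Borel in $(P,\omega)$. As $S$ is bounded, its martingale property also amounts to countably many Borel conditions. So $\mathcal P$ is Borel.

Condition (9) passes to mixtures, by conditioning first on the mixing parameter and using conditional dominated convergence. It passes to absolutely continuous laws, by Bayes' formula and truncation of the density. Therefore $\mathcal Q=\mathcal P$.

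Define the conditional families at time $r$ by fixing the past and imposing the martingale property and (9) from time $r$ on. The tower property and conditional dominated convergence give stability under conditioning and pasting at $r$.

**The claim.** Let $f=1+\beta S_1$, and fix $P\in\mathcal P$. By (9) with $s=0$, we have $u_{q_n(\theta)}\to\beta$ a.s. on $\{\theta\le1\}$ along a subsequence. The lower limit $K_t$ of $u_{q_n(t)}$ along this subsequence is bounded and predictable, and $\beta S=K\bullet S$. Hence $E_Pf=1$.

The constant strategy $1/3$ superhedges $f$ from $5/3$. Suppose that a strategy $H$ superhedges from $x<5/3$. Put $h(t,u)=H_t(u,\infty,0)$ and
$$U=\{u:\ \operatorname{Leb}\{t:h(t,u)>1/3\}>1/2\}.$$
This set is universally measurable, and it is Borel if $H$ is predictable. Since $H$ is constant on atoms of the predictable σ-field, $H_\theta=h(\theta,u)$ on $\{\theta\le1\}$.

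For $b\in\{0,1\}$, say that a law $\nu$ of $u$ has *type $b$* if the following law belongs to $\mathcal P$: the variables $u,\theta,J$ are independent, $u\sim\nu$, $\theta$ is uniform on $(0,1]$, and $J=\pm(2-b)$ with equal probabilities.

For type 1, superhedging forces $h\ge2-x>1/3$ almost everywhere. For type 0, it forces $h\le(x-1)/2<1/3$. Thus
$$\nu(U)=b\quad\text{for every law }\nu\text{ of type }b.\tag{10}$$

**Failure of the Baire property.** Suppose $U$ has the Baire property. Then $U$ or its complement, call it $U'$, is comeagre in some cylinder. By the standard description of comeagre sets [BJ, Theorem 2.2.4], there are $z\in\{0,1\}^{\mathbb D}$ and a partition of $\mathbb D$ into finite sets $I_0,I_1,\dots$ with the following property. The set $U'$ contains every $u$ that agrees with $z$ on $I_0$ and on infinitely many $I_k$.

Take independent exponential variables $e_k$, $k\ge1$, with $\Pr(e_k>t)=(k+1)^{-t}$. Fix $b$. Put $u=z$ on $I_0$, and for $q\in I_k$ with $k\ge1$ put
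$$u_q=\begin{cases}z_q,&q<e_k,\\ b,&q\ge e_k.\end{cases}$$
By Borel–Cantelli, $e_k>1$ infinitely often. So the law $\nu_b$ of $u$ is carried by $U'$.

Given the history of the clocks $e_k$ up to time $s$, the probability that $u_q\ne b$ is at most $(k+1)^{-(q-s)}$ for $s<q\in I_k$. For $t>s$ we have $q_n(t)\to t$ and $q_n(t)<t$, so the index of the block containing $q_n(t)$ tends to infinity. Integrating over the independent uniform time $\theta$ gives (9). Hence $\nu_b$ has type $b$.

We have shown $\nu_0(U')=\nu_1(U')=1$, which contradicts (10). So $U$ lacks the Baire property. In particular $H$ is not predictable, and the price over predictable strategies is exactly $5/3$. ∎
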